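\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\seq}{\mathbf}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\supp}{supp}

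\title[Classes described by almost analytic extensions]
{A characterization of the ultradifferentiable classes described by almost
analytic extensions, with applications to microlocal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which ultradifferentiable classes given by weight matrices, of
Roumieu or Beurling type, can be described by almost analytic extensions. They
are exactly the classes that are stable under composition and under the Riesz
projection. Neither strong log-convexity nor stability under derivation is
needed. We also determine when one extension per function suffices. In the
second part we show that, for classes stable under derivation, microlocal
elliptic regularity and the pullback theorem for the wave front set are each
equivalent to stability under composition. These results answer two questions
of F\"urd\"os, Nenning, Rainer, and Schindl.
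\end{abstract}

\maketitle

\section{Introduction}

The regularity of a function on a real domain can be read off from the decay of
$\db F$ for suitable complex extensions $F$. Dynkin \cite{Dynkin} made this
precise for strongly log-convex, derivation closed Denjoy--Carleman classes, and
Petzsche and Vogt \cite{PV} for concave non-quasianalytic weight functions.
F\"urd\"os, Nenning, Rainer, and Schindl \cite{FNRS} extended both results to
\emph{regular} weight matrices. For a weight function they proved that a
description by a regular matrix exists if and only if the class is stable under
composition. The later work known to us, such as \cite{NRS} and the harmonic
analogue \cite{DV}, also assumes regularity or more.

Here we give necessary and sufficient conditions for arbitrary weight matrices
and arbitrary decay rates of $\db F$. We then remove the remaining extra
hypotheses from two microlocal theorems of \cite{FNRS}.

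\subsection{Almost analytic extensions}

Functions are complex valued. A \emph{gauge} is a bounded, continuous,
increasing function $h:(0,\infty)\to(0,\infty)$ with $h(0):=h(0+)=0$. For
$\rho>0$ and a bounded open $U\subseteq\R^n$, let $\cA_{h,\rho}(U)$ be the space
of all $f$ which have an \emph{$(h,\rho)$-almost analytic extension}, that is,
some $F\in C^1_c(\C^n)$ with
\[
 F|_U=f,\qquad |\db F(z)|\le C\,h(\rho\, d(z,\ol U))\quad(z\in\C^n).
\]
Since $h>0$, it suffices to define $F$ near $\ol U$ and to cut it off. We call
$U$ \emph{quasiconvex} if any $x,y\in U$ are joined by a path in $U$ of length
at most a constant times $|x-y|$.

A \emph{weight sequence} is a log-convex sequence $\seq M=(M_k)$ with
$1=M_0\le M_1$ and $M_k^{1/k}\to\infty$. We put $m_k=M_k/k!$ and
$\mu_k=M_k/M_{k-1}$; likewise $n_k=N_k/k!$ and $\ell_k=L_k/k!$. A \emph{weight
matrix} $\fM$ is a non-empty, pointwise totally ordered family of weight
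sequences. Throughout we assume
\begin{equation}\label{zero}
 m_k^{1/k}\to\infty\qquad\text{for all }\seq M\in\fM .
\end{equation}
Among the classes that can be described at all, this excludes only the real
analytic one (Remark \ref{rem:zero}).

A sequence $\seq L$ of non-negative numbers is \emph{of class $\{\fM\}$}
(Roumieu case) if $\sup_k L_k/(\rho^kM_k)<\infty$ for some $\seq M\in\fM$ and
$\rho>0$. It is \emph{of class $(\fM)$} (Beurling case) if this holds for all
$\seq M$ and $\rho$. The symbol $[\fM]$ stands for either. The space
$\cB^{[\fM]}(U)$ consists of the $f\in C^\infty(U)$ for which
$L_k(f):=\max_{|\alpha|=k}\sup_U|\p^\alpha f|$ is of class $[\fM]$, and
$\cE^{[\fM]}$ is the corresponding local class.

We say that $\cB^{[\fM]}$ has a \emph{projective}, respectively
\emph{inductive, description} if there is a family $\fH$ of gauges such that
\[
 \cB^{[\fM]}(U)=\bigcap_{h\in\fH,\,\rho>0}\cA_{h,\rho}(U),
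 \quad\text{respectively}\quad
 \cB^{[\fM]}(U)=\bigcup_{h\in\fH,\,\rho>0}\cA_{h,\rho}(U),
\]
for all bounded quasiconvex domains $U$. For regular $\fM$,
\cite[Theorems 3.2 and 3.4]{FNRS} give an inductive description of
$\cB^{\{\fM\}}$ and a projective description of $\cB^{(\fM)}$, with the gauges
$h_{\seq m}(t)=\inf_{k\ge0}m_kt^k$.

Let $\ul{\seq n}$ be the largest log-convex minorant of $\seq n$. Each of the
following conditions is preceded by
$\forall\seq M\in\fM\ \exists\seq N\in\fM\ \exists C\ge1$ in the Roumieu case,
and by $\forall\seq N\in\fM\ \exists\seq M\in\fM\ \exists C\ge1$ in the Beurling
case:
\begin{align}
 m_j^{1/j}&\le C\,n_k^{1/k} &&(1\le j\le k),\tag{C}\\
 m_k&\le C^k\,\ul n_k &&(k\ge1),\tag{S}\\
 M_k^\sharp:=M_k\Big(2+\log\frac{\mu_{k+1}}{\mu_k}\Big)&\le C^kN_k &&(k\ge1),\tag{L}\\
 M_{k+1}&\le C^kN_k &&(k\ge1).\tag{D}
\end{align}
Clearly (S) implies (C), and (D) implies (L). Condition (D) expresses stability
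under derivation. Regular matrices satisfy (S) and (D), by Lemma
\ref{lem:regular}.

For a $2\pi$-periodic $f$ let
$\Pi f=\sum_{\lambda\ge0}\hat f(\lambda)e^{i\lambda x}$ be its Riesz projection.
We call $\cE^{[\fM]}$ \emph{stable under $\Pi$} if $\Pi f\in\cE^{[\fM]}(\R)$ for
all $2\pi$-periodic $f\in\cE^{[\fM]}(\R)$.

\begin{theorem}\label{thm:A}
For a weight matrix $\fM$ the following are equivalent.
\begin{enumerate}
\item $\cB^{[\fM]}$ has a projective description.
\item There is a collection $\mathscr F$ of sets of pairs $(h,\rho)$ such that,
for all bounded open intervals $U$,
\[
 \cB^{[\fM]}(U)=\bigcup_{\mathfrak F\in\mathscr F}\
 \bigcap_{(h,\rho)\in\mathfrak F}\cA_{h,\rho}(U).
\]
\item $\cE^{[\fM]}$ is stable under composition and under $\Pi$.
\item $\fM$ satisfies \textup{(C)} and \textup{(L)}.
\end{enumerate}
\end{theorem}

Item (2) allows any combination of the quantifiers ``for some'' and ``for all''
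over gauges. In particular, under (D) a class can be described by almost
analytic extensions if and only if it is stable under composition.

In an inductive description a single extension shows that a function belongs to
the class. This requires more. Put
\[
 g_{\seq m}(t):=\inf_{k\ge1}m_kt^{k-1}.
\]

\begin{theorem}\label{thm:B}
The class $\cB^{[\fM]}$ has an inductive description if and only if $\fM$
satisfies \textup{(S)} and \textup{(L)}. In that case, for each bounded
quasiconvex domain $U$, we have $f\in\cB^{[\fM]}(U)$ if and only if $f$ has an
extension $F\in C^1_c(\C^n)$ with
\begin{equation}\label{single}
 \sup_{z\notin\ol U}\frac{|\db F(z)|}{g_{\seq m}(\rho\,d(z,\ol U))}<\infty
\end{equation}
for some $\seq M\in\fM$ and $\rho>0$ in the Roumieu case, and for all
$\seq M\in\fM$ and $\rho>0$ simultaneously in the Beurling case.
\end{theorem}

Whether one extension can serve for all weights of a Beurling class was left
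open in \cite[Section 3.3]{FNRS}. It was proved there for one strongly log-convex
derivation closed sequence and for strong weight functions. Theorem \ref{thm:B}
gives a positive answer for all regular matrices (Corollary \ref{cor:single}).

For a single sequence, (L) means $\log M_k\le C^k$, whereas (D) means
$\log M_k=O(k^2)$. In this case (L) is the condition of \emph{shifted moments},
introduced by Jim\'enez-Garrido, Miguel-Cantero, Sanz, and Schindl \cite{JMSS}
in their work on moment problems and the Borel map. Under (D), the equivalence
of (C) with stability under composition is due to Rainer and Schindl
\cite{RS16}.

\subsection{Applications to microlocal analysis}

Let $\WF_{[\fM]}u$ be the wave front set of \cite[Definition 5.2]{FNRS}; we
recall it in Section \ref{sec:WF}.

\begin{theorem}\label{thm:C}
If $\fM$ satisfies \textup{(D)}, then the following are equivalent.
\begin{enumerate}
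\item $\fM$ satisfies \textup{(C)}.
\item $\WF_{[\fM]}u\subseteq\WF_{[\fM]}Pu\cup\Char P$ for all distributions $u$
and all linear differential operators $P$ with $\cE^{[\fM]}$-coefficients.
\item $\WF_{[\fM]}\Phi^*u\subseteq\Phi^*\WF_{[\fM]}u$ for all
$\cE^{[\fM]}$-mappings $\Phi$ and all distributions $u$ such that $\WF_{[\fM]}u$
does not meet the set of normals of $\Phi$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 7.1]{FNRS}, (2) is proved in the Roumieu case under an
additional condition of moderate growth. The Beurling case is posed as an open
problem in \cite[Section 7.2]{FNRS}, where it is settled for concave weight
functions and for strongly log-convex sequences of moderate growth. Without
moderate growth we know only of the case of analytic coefficients \cite{FS} and
of the local results in \cite{Fu}. Statement (3) is \cite[Theorem 6.4]{FNRS} for
regular matrices.

\section{Weights and ultradifferentiable classes}

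\subsection{Weight matrices}

We write $\seq a\lhd\seq b$ if $(a_k/b_k)^{1/k}\to0$. The map
$\seq M\mapsto\sum_k2^{-k}\arctan M_k$ embeds the ordered set $\fM$ in $\R$.
Hence we may fix a sequence $(\seq M^{(r)})_{r\ge1}$ in $\fM$ which is weakly
increasing and cofinal in the Roumieu case, and weakly decreasing and coinitial
in the Beurling case.

In \cite[Definition 2.6]{FNRS}, $\fM$ is called regular (of the given type) if
it satisfies (D) and, with the same quantifiers,
$\ol\Gamma_{\seq n}(Ct)\le\ul\Gamma_{\seq m}(t)$ for all $t>0$. Here
$\ol\Gamma_{\seq n}(t)$ is the least $k$ that minimizes $n_kt^k$, and
$\ul\Gamma_{\seq m}(t)=\min\{k:m_{k+1}/m_k\ge1/t\}$.

\begin{lemma}\label{lem:regular}
Regular weight matrices satisfy \textup{(S)}.
\end{lemma}

\begin{proof}
For $t=m_k/m_{k+1}$ we have
$j:=\ol\Gamma_{\seq n}(Ct)\le\ul\Gamma_{\seq m}(t)\le k$. Since
$h_{\ul{\seq n}}=h_{\seq n}$, the index $j$ also minimizes $\ul n_j(Ct)^j$. By
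log-convexity, $\ul n_{k+1}/\ul n_k\ge1/(Ct)=m_{k+1}/(Cm_k)$. Multiply these
inequalities and use $\ul n_0=1$.
\end{proof}

\subsection{Gauges and their moments}

If $\seq s$ is a positive sequence with $s_k^{1/k}\to\infty$, then $g_{\seq s}$
is a gauge. We call $\seq s$ \emph{admissible} if it is moreover log-convex.
Note that
\begin{equation}\label{scale}
 s_k\le C\rho^km_k\ \ (k\ge1)\quad\Longrightarrow\quad
 g_{\seq s}(t)\le C\rho\,g_{\seq m}(\rho t).
\end{equation}
For a gauge $h$ and $k\ge2$ put $I_k(h):=\int_0^\infty h(t)t^{-k}\,dt$.

\begin{lemma}\label{lem:three}
Let $\seq M$ be a weight sequence and $k\ge2$. If $s_j\le Cm_j$ for $|j-k|\le1$,
then $I_k(g_{\seq s})\le CM_k^\sharp/k!$.
\end{lemma}

\begin{proof}
We have $g_{\seq s}(t)t^{-k}\le C\min\{m_{k+1},m_kt^{-1},m_{k-1}t^{-2}\}$. Use
these three bounds on the three intervals cut out by the points
$(k+1)/\mu_{k+1}\le(k+1)/\mu_k$.
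\end{proof}

\subsection{Log-convex majorants}

The first lemma is a matrix version of a device of Komatsu
\cite[Lemma 6]{Komatsu}.

\begin{lemma}\label{lem:majorant}
Assume \textup{(S)}. If $\seq L$ is of class $[\fM]$, then there is an
admissible $\seq s$ such that $\ell_k\le s_k$ for all $k$ and $(k!s_k)$ is of
class $[\fM]$.
\end{lemma}

\begin{proof}
By \eqref{zero}, $\ul{\seq n}$ is admissible for each $\seq N\in\fM$. In the
Roumieu case take $s_k=C^{k+1}\ul n_k$ for suitable $\seq N$ and $C$.

In the Beurling case put $a^r_k:=r^{-k}\ul m^{(r)}_k$. These sequences are
admissible and decrease with $r$. By (S), $(\ell_k)\lhd\seq a^r$ for each $r$.
Let $r(j)\to\infty$ so slowly that $\ell_j\le a_j^{r(j)}$ for large $j$ and
$(a^{r(j)}_j)^{1/j}\to\infty$. By log-convexity there is a geometric sequence
$\seq t^j\le\seq a^{r(j)}$ with $t^j_j=a^{r(j)}_j$. For large $C$ the sequence
$\seq s:=C\sup_j\seq t^j$ is admissible and majorizes $(\ell_k)$. Given $r$, we
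have $\seq t^j\le\seq a^r$ for all but finitely many $j$. The remaining
$\seq t^j$ are geometric, so $\seq s\le C_r\seq a^r$. Thus $(k!s_k)$ is of class
$(\fM)$.
\end{proof}

Under (C) alone such a majorant need not exist. We shall instead construct
log-convex majorants that return close to the weights along a sparse sequence of
indices. The next lemma provides the building blocks. Its constant does not
depend on $q$, which is essential in the Beurling case.

\begin{lemma}\label{lem:block}
Let $\seq M,\seq N$ be weight sequences with $m_k^{1/k}\to\infty$ and
$m_j^{1/j}\le C_0n_k^{1/k}$ for $1\le j\le k$, where $C_0\ge1$. Put
$C_1:=3e^2C_0^2$. For each $q\ge1$ and all sufficiently large $p$ there is a
positive log-convex sequence $\seq t$ such that $t_k^{1/k}$ is bounded and
\begin{enumerate}
\item $t_k\le1$ for $k\le q$,
\item $t_k\ge m_k$ for $q<k\le p+1$,
\item $t_k\le C_1^kn_k$ for $|k-p|\le1$.
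\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for some $j_0=j_0(q)$,
\begin{equation}\label{shift}
 m_j^{1/(j-q)}\le C_1n_k^{1/(k-q)}\qquad(j_0\le j\le k).
\end{equation}
Put $y_j:=M_j^{1/(j-q)}/j$. Choose $j_0\ge\max\{3q,\log M_{3q}\}$ so large that
$n_j\ge1$ and $y_j\le m_j^{1/(j-q)}\le3y_j$ for $j\ge j_0$. Call $j\ge j_0$
\emph{slow} if $\log M_j\le j^2/q$. For slow $j$ and $k\ge j$,
\begin{equation}\label{slow}
 m_j^{1/(j-q)}=m_j^{1/j}\,m_j^{q/(j(j-q))}\le e^2m_j^{1/j}
 \le e^2C_0\,n_k^{1/(k-q)} .
\end{equation}
If $j$ is not slow, then $\log\mu_{j+1}\ge j^{-1}\log M_j>j/q$. Since
$M_j\le M_{3q}\,\mu_{j+1}^{j-3q}$, we get
\[
 (j-q)\log\mu_{j+1}-\log M_j\ge2q\log\mu_{j+1}-\log M_{3q}\ge j .
\]
Consequently
\[
 \frac{\log M_{j+1}}{j+1-q}-\frac{\log M_j}{j-q}
 =\frac{(j-q)\log\mu_{j+1}-\log M_j}{(j-q)(j+1-q)}\ge\frac1j ,
\]
and so $y_{j+1}\ge y_j$. Now let $j_0\le j\le k$. Let $l$ be the first slow
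index in $[j,k]$, or $l=k$ if there is none. Then $y_j\le y_l$, whence
$m_j^{1/(j-q)}\le3m_l^{1/(l-q)}$. If $l$ is slow, \eqref{shift} follows from
\eqref{slow}. Otherwise it follows from $m_k\le C_0^kn_k$.

Put $B:=\max\{1,\max_{q<j\le p-1}m_j^{1/(j-q)}\}$. By \eqref{shift} and
$n_k^{1/k}\to\infty$, for large $p$ we have $B\le C_1n_k^{1/(k-q)}$ for all
$k\ge p-1$. Let $\tilde M_k=M_k$ for $k\le p+1$ and
$\tilde M_k=M_{p+1}\mu_{p+1}^{k-p-1}$ for $k>p+1$. Define
\[
 t_k:=\max\{B^{k-q},(e/p)^k\tilde M_k\}.
\]
This sequence is log-convex and $t_k^{1/k}$ is bounded. Property (1) holds once
$p\ge e\mu_q$. Property (2) holds for $k\le p-1$ by the choice of $B$, and for
$k=p,p+1$ because $k!\ge(p/e)^k$. For $|k-p|\le1$ we have $B^{k-q}\le C_1^kn_k$
and $(e/p)^kM_k\le(2e)^km_k\le(2eC_0)^kn_k$. This is (3).
\end{proof}

\begin{proposition}\label{prop:separation}
Assume \textup{(C)} and \textup{(L)}. If $\seq L$ is not of class $[\fM]$, then
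there is an admissible $\seq s$ such that
\begin{enumerate}
\item $\seq L'\lhd(k!s_k)$ for every sequence $\seq L'$ of class $[\fM]$,
\item $\limsup_k\,(\ell_k/I_k(g_{\seq s}))^{1/k}>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We find pairs $(\seq M^r,\seq N^r)$, $r\ge1$, to which Lemma \ref{lem:block}
applies with a constant $C_1=C_{1,r}$, and a number $\delta>0$, such that for
each $r$
\begin{equation}\label{large}
 L_p\ge\delta^p\,C_{1,r}^{\,p+1}(N^r)_p^\sharp
 \qquad\text{for infinitely many }p .
\end{equation}
In the Roumieu case put $M^r_k:=r^kM^{(r)}_k$ and choose $\seq N^r\in\fM$ by
(C). By (L), $(\seq N^r)^\sharp$ is of class $\{\fM\}$, while $\seq L$ is not.
So \eqref{large} holds with $\delta=1$. In the Beurling case there are
$\seq N'\in\fM$ and $\ep>0$ with $L_p\ge\ep^pN'_p$ for infinitely many $p$. By
(L) choose $\seq N\in\fM$ with $N_k^\sharp\le C^kN'_k$, and then $\seq M\in\fM$
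by (C). Take $(\seq M^r,\seq N^r)=(\seq M,\seq N)$ for all $r$. Since $C_{1,r}$
does not depend on $r$, \eqref{large} holds for a small $\delta$.

Put $q_1:=1$. Given $q_r$, choose a large $p_r>q_r$ satisfying \eqref{large},
let $\seq t^r$ be the sequence of Lemma \ref{lem:block} for
$(\seq M^r,\seq N^r,q_r,p_r)$, and put $q_{r+1}:=p_r+1$. Since
$\seq t^1,\dots,\seq t^{r-1}$ grow at most geometrically, we may take $p_r$ so
large that
\[
 \max\{1,t^1_k,\dots,t^{r-1}_k\}\le n^r_k\qquad(|k-p_r|\le1).
\]
By Lemma \ref{lem:block}(1), $\seq s:=\sup_r\seq t^r$ is finite, and it is
log-convex. We have $s_k\ge m^r_k$ for $q_r<k\le q_{r+1}$. As $\seq M^r$ is
weakly increasing in $r$, this holds for all $k>q_r$. Hence $\seq s$ is
admissible and satisfies (1).

For $|k-p_r|\le1$ the later blocks are at most $1$, so $s_k\le C_{1,r}^kn^r_k$.
Lemma \ref{lem:three} and \eqref{large} give
$\ell_{p_r}\ge\delta^{p_r}I_{p_r}(g_{\seq s})$. This proves (2).
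\end{proof}

\section{Ultradifferentiable classes by almost analytic extensions}

\subsection{Extension and restriction}

The next two propositions are Dynkin's arguments \cite{Dynkin}; compare
\cite[Propositions 3.8 and 3.12]{FNRS}. We include proofs because no derivative
may be lost in either direction.

\begin{proposition}\label{prop:restrict}
Let $h$ be a gauge with $I_k(h)<\infty$ for all $k\ge2$, and let
$f\in\cA_{h,\rho}(U)$. Then $f$ is smooth and
$\ell_k(f)\le C(K\rho)^kI_k(h)$ for $k\ge2$, where $K$ depends only on $n$ and
$C$ does not depend on $k$.
\end{proposition}

\begin{proof}
Let $F$ be an extension. By the Bochner--Martinelli formula, for $x\in U$,
\[
 f(x)=c_n\sum_{j=1}^n\int_{\C^n}\frac{\p F}{\p\bar\zeta_j}(\zeta)\,
 \frac{\bar\zeta_j-x_j}{|\zeta-x|^{2n}}\,dV(\zeta).
\]
The kernel is real analytic and homogeneous of degree $1-2n$ in $\zeta-x\ne0$.
So its $x$-derivatives of order $k$ are at most $K^{k+1}k!\,|\zeta-x|^{1-2n-k}$.
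Moreover $|\db F(\zeta)|\le Ch(\rho|\zeta-x|)$, and $h$ vanishes to infinite
order at $0$. Hence we may differentiate under the integral. Polar coordinates
give $\ell_k(f)\le CK^k\int_0^\infty h(\rho t)t^{-k}\,dt$.
\end{proof}

\begin{proposition}\label{prop:extend}
For each bounded quasiconvex domain $U$ there is $K>0$ with the following
property. If $\seq s$ is admissible, $f\in C^\infty(U)$, and $\ell_k(f)\le s_k$
for all $k$, then $f\in\cA_{g_{\seq s},K}(U)$.
\end{proposition}

\begin{proof}
By quasiconvexity all derivatives of $f$ extend continuously to $E:=\ol U$. Let
$T^k_a$ be the Taylor polynomial of $f$ of degree $k$ at $a\in E$, viewed on
$\C^n$. There is $\kappa=\kappa(U)$ such that, for $k\ge1$ and $a,b\in E$,
\begin{align*}
 |T_a^k(z)-T_a^{k-1}(z)|&\le s_k(\kappa|z-a|)^k,\\
 |T_a^{k-1}(z)-T_b^{k-1}(z)|&\le s_k\big(\kappa(|z-a|+|a-b|)\big)^k.
\end{align*}
The first inequality is immediate. For the second, integrate
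$\p_{x_j}T_x^{k-1}(z)=\sum_{|\alpha|=k-1}\p_j\p^\alpha f(x)(z-x)^\alpha/\alpha!$
along a short path in $U$ and pass to the closure.

Write $d(z)=d(z,E)$. Take a Whitney partition of unity $(\varphi_j)$ on
$\C^n\setminus E$ \cite[Chapter VI]{Stein}. The supports have bounded overlap,
and there are $a_j\in E$, $r_j>0$, and $c=c(n)$ with
\[
 |z-a_j|+d(z)\le r_j\le c\,d(z),\qquad|\nabla\varphi_j(z)|\le c/d(z)
 \qquad(z\in\supp\varphi_j).
\]
Let $p(t)$ be the largest index at which $s_kt^k$, $k\ge1$, is minimal. Then $p$
is weakly decreasing, $p(t)\to\infty$ as $t\to0$, and $k\mapsto s_kt^k$ is weakly
decreasing for $1\le k\le p(t)$. Put $p_j:=p(2\kappa r_j)$, $K:=2\kappa c$, and
\[
 F:=\sum_j\varphi_jT_{a_j}^{p_j}\ \text{ on }\C^n\setminus E,\qquad
 F:=f\ \text{ on }E .
\]
Let $z\in\supp\varphi_j$, let $a\in E$ be a point nearest to $z$, and let
$1\le k\le p(Kd(z))$. Then $k\le p_j$, and for $|\zeta-z|\le d(z)$
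\begin{equation}\label{taylor}
 |T^{p_j}_{a_j}(\zeta)-T^{k-1}_a(\zeta)|
 \le\sum_{l=k}^{p_j}2^{-l}s_l(2\kappa r_j)^l+s_k(2\kappa r_j)^k
 \le2s_k(Kd(z))^k.
\end{equation}
Since $\db F=\sum_j(T^{p_j}_{a_j}-T_a^{k-1})\,\db\varphi_j$, the choice
$k=p(Kd(z))$ gives $|\db F(z)|\le Cg_{\seq s}(Kd(z))$.

For small $d(z)$ we may take $k=2$ in \eqref{taylor}. With the Cauchy estimates
this gives $F(z)-T_a^1(z)=O(d(z)^2)$ and $\nabla F(z)-\nabla T^1_a=O(d(z))$.
Thus at each $b\in E$ we have $F(z)=T^1_b(z)+O(|z-b|^2)$ and
$\nabla F(z)\to\nabla T_b^1$ as $z\to b$. So $F$ is $C^1$, and $\db F=0$ on $E$.
It remains to cut $F$ off.
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{proof}[Proof of Theorem \ref{thm:A}, $(4)\Rightarrow(1)$]
Let $\fH$ consist of the $g_{\seq s}$, where $\seq s$ is admissible and
satisfies (1) of Proposition \ref{prop:separation}. That proposition, applied to
any sequence not of class $[\fM]$, shows that $\fH\ne\emptyset$.

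Let $f\in\cB^{[\fM]}(U)$, $g_{\seq s}\in\fH$, and $\rho>0$. Then
$\ell_k(f)\le C(\rho/K)^ks_k$, and the right-hand side is admissible. So
$f\in\cA_{g_{\seq s},\rho}(U)$ by Proposition \ref{prop:extend} and
\eqref{scale}.

Conversely, let $f$ lie in all these spaces. By Proposition \ref{prop:restrict},
$f$ is smooth with bounded derivatives, and
$(\ell_k(f)/I_k(g_{\seq s}))^{1/k}\to0$ for all $g_{\seq s}\in\fH$. By
Proposition \ref{prop:separation}, $(L_k(f))$ is of class $[\fM]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, sufficiency]
Assume (S) and (L). Let $\fH$ consist of the $g_{\seq s}$, where $\seq s$ is
admissible and $(k!s_k)$ is of class $[\fM]$. By Lemma \ref{lem:majorant} and
Proposition \ref{prop:extend}, each $f\in\cB^{[\fM]}(U)$ lies in some
$\cA_{h,\rho}(U)$ with $h\in\fH$. By \eqref{scale}, any extension with a gauge
in $\fH$ satisfies \eqref{single}, with the quantifiers stated there.

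Finally, \eqref{single} for given $\seq M$ and $\rho$ implies
$L_k(f)\le C(K\rho)^kM_k^\sharp$ for $k\ge2$, by Proposition \ref{prop:restrict}
and Lemma \ref{lem:three}. By (L) we conclude that $f\in\cB^{[\fM]}(U)$.
\end{proof}

\section{Necessity of the conditions}

\subsection{Stability properties}

\begin{lemma}\label{lem:stable}
Let $U\Subset V$ be bounded open intervals, $f\in C^\infty(\R)$, and
$f|_V\in\cA_{h,\rho}(V)$. If $f$ has no zeros, then $1/f\in\cA_{h,\rho}(U)$. If
$f$ is $2\pi$-periodic, then $\Pi f\in\cA_{h,\rho}(U)$.
\end{lemma}

\begin{proof}
Let $F$ be an extension of $f|_V$, and note that $d(z,\ol V)\le d(z,\ol U)$. For
the first assertion use $1/F$ near $\ol U$. For the second put, for $z=x+iy$
with $x\in V$,
\[
 G(z):=\sum_{\lambda\ge0}\hat f(\lambda)e^{i\lambda z}\quad(y\ge0),\qquad
 G(z):=F(z)-\sum_{\lambda<0}\hat f(\lambda)e^{i\lambda z}\quad(y\le0).
\]
Both expressions are $C^1$ up to $y=0$. There they equal $\Pi f$ and satisfy
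$\p_yG=i\p_xG$. So $G$ is $C^1$, and $|\db G|\le|\db F|$.
\end{proof}

\subsection{Test functions}\label{sec:test}

Suppose that one of (C), (S), (L) fails. Then there are
$\seq M^r\le\seq N^r$ in $\fM$, $r\ge1$, such that the inequality in question
fails for each pair $(\seq M^r,\seq N^r)$ and every constant $C$. In the Roumieu
case we can take $\seq M^r$ fixed and $\seq N^r$ weakly increasing and cofinal.
In the Beurling case we can take $\seq N^r$ fixed and $\seq M^r$ weakly
decreasing and coinitial. In both cases the following hold.
\begin{itemize}
\item[(a)] Let each $f_r$ be a finite linear combination of exponentials
$e^{i\lambda x}$, $\lambda\in\R$, with $|f_r^{(k)}|\le Cr^{-k}M^r_k$ for all $r$
and $k$. Then $\sum_r2^{-r}f_r\in\cB^{[\fM]}(\R)$.
\item[(b)] If $\seq L$ is of class $[\fM]$ and $r$ is large, then
$L_k\le r^{k+1}N^r_k$ for all $k$.
\end{itemize}
For (a) in the Beurling case, note that each $f_r$ belongs to the class and
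that, given $\seq M$ and $\rho$, we have $r^{-k}M_k^r\le\rho^kM_k$ for all $k$
once $r$ is large.

For any indices $j_r\ge1$ consider
\begin{equation}\label{theta}
 \theta(x):=\sum_{r\ge1}2^{-r}M^r_{j_r}(\mu^r_{j_r})^{-j_r}
 \exp(i\mu^r_{j_r}x/r).
\end{equation}
By log-convexity, $M_j\mu_j^{k-j}\le M_k$ for all $k$. Hence $|\theta|\le1$ and,
by (a), $\theta\in\cB^{[\fM]}(\R)$. The Taylor series of $\theta$ at $0$ has the
form $\sum_jc_j(ix)^j$ with
\begin{equation}\label{coeff}
 c_j\ge0,\qquad c_{j_r}\ge2^{-r}r^{-j_r}m^r_{j_r}.
\end{equation}

The next proof adapts an argument of Rudin \cite{Rudin}; compare \cite{RS16}.

\begin{proposition}\label{prop:C}
If $1/f\in\cE^{[\fM]}(\R)$ for all zero-free $f\in\cE^{[\fM]}(\R)$, then
\textup{(C)} holds.
\end{proposition}

\begin{proof}
Otherwise choose $j=j_r\le k=k_r$ with
$(m^r_j)^{1/j}>2^{r+5}r^3(n^r_k)^{1/k}$. By assumption,
$g:=(1-\frac14(\theta-\theta(0)))^{-1}$ belongs to $\cE^{[\fM]}(\R)$. Put
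$p:=\lfloor k/j\rfloor$. Expanding the geometric series and using \eqref{coeff}
and (b), we get for large $r$
\[
 (2^{-r-2}r^{-j}m^r_j)^p\le\frac{|g^{(pj)}(0)|}{(pj)!}\le r^{pj+1}n^r_{pj}.
\]
Since $k/2\le pj\le k$ and $(N^r_l)^{1/l}$ is increasing in $l$, we have
$(n^r_{pj})^{1/(pj)}\le2e(n^r_k)^{1/k}$. So
$(m^r_j)^{1/j}\le2^{r+5}r^3(n^r_k)^{1/k}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:L}
If $\cE^{[\fM]}$ is stable under $\Pi$, then \textup{(L)} holds.
\end{proposition}

\begin{proof}
Otherwise, since $\seq M^r\le\seq N^r$, there are $k=k_r\ge1$ with
$\mu^r_k\ge r$ and
\begin{equation}\label{gap}
 M^r_k\log\frac{\mu^r_{k+1}}{2\mu^r_k}>2^{r+1}r^{2k+1}N^r_k .
\end{equation}
Put $\alpha:=\mu^r_k/r\ge1$, $\beta:=\mu^r_{k+1}/r$, $A_j:=r^{-j}M^r_j$, and
\[
 f_r(x):=A_k\sum_{\alpha<\lambda\le\beta}\lambda^{-k-1}\sin(\lambda x-k\pi/2),
\]
where $\lambda$ runs over integers. By log-convexity,
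\[
 |f_r^{(j)}|\le2A_k\alpha^{j-k}\le2A_j\quad(j<k),\qquad
 |f_r^{(j)}|\le A_k\beta^{j-k}\le A_j\quad(j>k).
\]
The partial sums of $\sum\lambda^{-1}\sin\lambda x$ are uniformly bounded, so
also $|f_r^{(k)}|\le CA_k$ with an absolute constant $C$.

Let $J$ be an infinite set of indices $r$ on which $k_r$ is constant modulo $4$.
By (a), the periodic function $f:=\sum_{r\in J}2^{-r}f_r$ is in
$\cB^{[\fM]}(\R)$. All non-zero Fourier coefficients of $\Pi f$ have the same
argument. Hence, for $r\in J$ and $k=k_r$,
\[
 |(\Pi f)^{(k)}(0)|\ge2^{-r-1}A_k\sum_{\alpha<\lambda\le\beta}\frac1\lambda
 \ge2^{-r-1}A_k\log\frac\beta{2\alpha}>r^{k+1}N^r_k ,
\]
by \eqref{gap}. This contradicts (b).
\end{proof}

\subsection{End of the proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have shown $(4)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial. If (2)
holds, then Lemma \ref{lem:stable} shows that the hypotheses of Propositions
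\ref{prop:C} and \ref{prop:L} are satisfied. The same is true if (3) holds,
because the class contains the real analytic functions. So each of (2) and (3)
implies (4).

It remains to deduce stability under composition from (1), which we do as in
\cite[Proposition 1.1]{FNRS}. Let $g:V\to U$ and $f:U\to\C$ be of class
$\cB^{[\fM]}$, where $U$ and $V$ are balls. Given $h\in\fH$ and $\rho>0$, extend
the components of $g$ with $(h,\rho)$, obtaining a map $G$. Then extend $f$ to
$F$ with $(h,\rho/(1+\operatorname{Lip}G))$. We have
$|\db(F\circ G)|\le C(|\db G|+|(\db F)\circ G|)$ and
$d(G(z),\ol U)\le\operatorname{Lip}(G)\,d(z,\ol V)$. Hence
$f\circ g\in\cA_{h,\rho}(V)$. Since composition is local, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, necessity]
Let $\fH$ give an inductive description. Then (L) holds by Theorem \ref{thm:A}.
Suppose that (S) fails. Choose $j=j_r\ge1$ with $m^r_j>(2^rr^3)^j\,\ul n^r_j$,
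and let $\theta$ be as in \eqref{theta}. With $U=(-1,1)$ we have
$\theta|_U\in\cA_{h,\rho}(U)$ for some $h\in\fH$ and $\rho>0$.

We construct an extremal function for $h$. Let $\Psi\in C^\infty(\C)$ equal
$1/(1-iz)$ for $|z+i|\ge1/4$. Put
\[
 t_l:=2^{-l},\qquad\ep_l:=t_l\min\{h(t_l),t_l\},\qquad
 G(z):=\sum_{l\ge0}\ep_l\Psi(z/t_l).
\]
Then $G$ is $C^1$. The derivative $\db G$ vanishes outside the disjoint discs
$|z+it_l|<t_l/4$, and on the $l$-th disc
$|\db G|\le Ch(t_l)\le Ch(2d(z,\ol U))$. So
$G|_U\in\cA_{h,2}(U)\subseteq\cB^{[\fM]}(U)$.

On $\R$, the function $G$ is the Fourier transform of the positive measure
$\sum_l\ep_lt_le^{-t_l\lambda}\,d\lambda$ on $(0,\infty)$. Since $G$ is smooth
near $0$, all moments of this measure are finite, and
\[
 |G^{(k)}(0)|=k!\,\sigma_k,\qquad\sigma_k:=\sum_l\ep_lt_l^{-k}.
\]
Thus $(\sigma_k)$ is log-convex and $(k!\sigma_k)$ is of class $[\fM]$. From
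$\sigma_2<\infty$ we get $h(t_l)\le t_l$ for large $l$. Therefore
\[
 I_k(h)\le\sup h+\sum_lt_lh(t_l)(t_l/2)^{-k}\le C2^k\sigma_k .
\]
By Proposition \ref{prop:restrict}, $c_k\le s_k:=C^{k+1}\sigma_k$ for all $k$
and some $C$. By (b), $s_k\le r^{k+1}n^r_k$ for large $r$. As $\seq s$ is
log-convex, even $s_k\le r^{k+1}\ul n^r_k$. For $k=j_r$ this contradicts
\eqref{coeff} and the choice of $j_r$.
\end{proof}

\begin{remark}\label{rem:zero}
Lemma \ref{lem:stable} and Proposition \ref{prop:C} do not use \eqref{zero}.
Suppose that a matrix, not assumed to satisfy \eqref{zero}, has property (2) of
Theorem \ref{thm:A}. Then the class contains all functions that are analytic
near $\ol U$. In the Beurling case $1/(1-ix)$ shows that \eqref{zero} holds. In
the Roumieu case (C) holds. So either every $m_k^{1/k}$ is bounded and the class
is the real analytic one, or \eqref{zero} holds for a cofinal subfamily.
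\end{remark}

\section{Applications to weight sequences and weight functions}

\begin{corollary}\label{cor:seq}
Let $\seq M$ be a weight sequence with $m_k^{1/k}\to\infty$.
\begin{enumerate}
\item $\cB^{[\seq M]}$ has a projective description if and only if there is $C$
with $\log M_k\le C^k$ and $m_j^{1/j}\le Cm_k^{1/k}$ for $1\le j\le k$.
\item $\cB^{[\seq M]}$ has an inductive description if and only if there is $C$
with $\log M_k\le C^k$ and $m_k\le C^k\ul m_k$ for $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here (L) says $\log(\mu_{k+1}/\mu_k)\le C^k$. Summing twice gives
$\log M_k\le C_1^k$. The converse follows from $\mu_{k+1}/\mu_k\le M_{k+1}$.
\end{proof}

\begin{example}
The sequences $\exp(2^k-1)$ and $\exp(k^k-1)$ are strongly log-convex, that is,
$\seq m$ is log-convex. Neither satisfies (D). The classes of the first have
both descriptions. The classes of the second are stable under composition but
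have no description at all.
\end{example}

\begin{example}
This example is in the spirit of \cite[Example 3.6]{RS14}. Let $k_1=4$ and
$k_{j+1}=k_j^2$. Put $\mu_k=1$ for $k\le4$ and $\mu_k=e^{4k_j}$ for
$k_j<k\le k_{j+1}$. Then (D) holds. For $k_j\le k<k_{j+1}$,
\[
 \log(\mu_{k+1}^k/M_k)\ge k_j(4k_j-4\sqrt{k_j})\ge k+1 .
\]
So $M_k^{1/k}/k$ increases for $k\ge4$. It is unbounded, since
$M_k^{1/k}\ge e^{3k_j}$ for $k=k_{j+1}$. Hence \eqref{zero} and (C) hold. On the
other hand $\log M_k$ is affine on $[k_j,k_{j+1}]$. Comparing $\log\ul m_k$ with
the chord of $\log m_k$ over this interval gives
\[
 \frac{m_{2k_j}}{\ul m_{2k_j}}\ge\frac{k_j!\,(k_{j+1}/e)^{k_j}}{(2k_j)!}
 \ge\Big(\frac{k_j}{2e}\Big)^{k_j}.
\]
So (S) fails. These classes have a projective but no inductive description, and
no regular weight matrix defines them.
\end{example}

\begin{corollary}\label{cor:single}
Let $\fM$ be regular of Beurling type, or let it be the weight matrix associated
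with a concave weight function $\omega(t)=o(t)$. Let $U$ be a bounded
quasiconvex domain. Then each $f\in\cB^{(\fM)}(U)$ has one extension $F$ which
is $(h_{\seq m},\rho)$-almost analytic for all $\seq M\in\fM$ and all $\rho>0$.
\end{corollary}

\begin{proof}
Conditions (S) and (D) hold by Lemma \ref{lem:regular}, respectively by
\cite[Proposition 4.5 and Corollary 4.6]{FNRS}. By (D), for each $\seq N$ there
are $\seq M$ and $C$ with $g_{\seq m}(t)\le Ch_{\seq n}(Ct)$. Apply Theorem
\ref{thm:B}.
\end{proof}

\section{The ultradifferentiable wave front set}\label{sec:WF}

In this section $\fM$ satisfies (D). So $(L_{p+q})_p$ is of class $[\fM]$
whenever $\seq L$ is. By definition, $(x_0,\xi_0)\notin\WF_{[\fM]}u$ if there are
a conic neighborhood $\Gamma$ of $\xi_0$ and a bounded sequence $(u_p)$ in
$\cE'$, equal to $u$ on a fixed neighborhood of $x_0$, such that
$\sup_{\xi\in\Gamma}|\xi|^p|\hat u_p(\xi)|$ is of class $[\fM]$.

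We use two facts from \cite[Lemma 5.3 and Proposition 5.4]{FNRS}. First,
$\WF_{[\fM]}u$ is closed, contains $\WF u$, and is empty if and only if
$u\in\cE^{[\fM]}$. Second, if a closed cone misses the fibre of $\WF_{[\fM]}u$
over $x_0$, then it may be used as $\Gamma$, with $u_p=\psi_pu$ for test
functions $\psi_p$ supported in a small neighborhood of $x_0$.

\subsection{Norms of finite order}

The proofs follow H\"ormander's scheme
\cite[Theorems 8.2.4 and 8.6.1]{Hormander}. The additional point is that, under
(C), multiplication by a coefficient is bounded uniformly in $p$ for suitable
norms of order $p$. This takes the place of moderate growth and treats both types
at once.

Let $K$ be a closed ball centered at $x_0$. There is a bounded sequence
$(\chi_p)$ in $\cD(K)$, equal to $1$ on a fixed neighborhood of $x_0$, with
$|\p^\alpha\chi_p|\le(cp)^{|\alpha|}$ for $|\alpha|\le p$ and some $c\ge2$; see
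\cite[Theorem 1.4.2]{Hormander}. Let $\mathcal R$ be a set of smooth functions
near $K$ whose derivatives of order $k$ are bounded on $K$ by $L_k$, where
$\seq L$ is of class $[\fM]$. For fixed $p\ge1$, $w\in\cD(K)$, and $j\le p$ put
\[
 \tau=\tau_p:=cp\max\{1,\ell_1,\ell_2^{1/2},\dots,\ell_p^{1/p}\},\qquad
 \|w\|_j:=\max_{|\alpha|\le j}\tau^{-|\alpha|}\sup|\p^\alpha w| .
\]
Then $\|\chi_p\|_p\le1$ and $\|\p^\alpha w\|_{j-|\alpha|}\le\tau^{|\alpha|}\|w\|_j$.

\begin{lemma}\label{lem:norm}
For $a\in\mathcal R$ we have $\|aw\|_j\le(L_0+1)\|w\|_j$. If \textup{(C)} holds,
then $(\tau_p^p)$ is of class $[\fM]$.
\end{lemma}

\begin{proof}
For $1\le l\le j\le p$ we have $\binom jlL_l\le p^l\ell_l\le(\tau/2)^l$. So the
first assertion follows from the Leibniz rule. In the Roumieu case the second is
immediate from (C). In the Beurling case let $\seq N\in\fM$ and $\ep>0$, and
choose $\seq M$ and $C$ by (C). There is $k_0$ with
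$\ell_k^{1/k}\le(\ep/C)m_k^{1/k}\le\ep n_p^{1/p}$ for $k_0\le k\le p$. The
finitely many other terms of the maximum are at most $\ep n_p^{1/p}$ for large
$p$. Thus $\tau_p^p\le(ce\ep)^pN_p$ for large $p$.
\end{proof}

Assume (C). To prove $(x_0,\xi_0)\notin\WF_{[\fM]}v$, it suffices to find a conic
neighborhood $V$ of $\xi_0$, a sequence $(b_p)$ of class $[\fM]$, and constants
$q,C$ such that
\begin{equation}\label{goal}
 |\widehat{\chi_pv}(\xi)|\le C^p(b_p+\tau_p^p)\,|\xi|^{q-p}
 \qquad(p\ge q,\ \xi\in V,\ |\xi|\ge C\tau_p).
\end{equation}
Indeed, $|\widehat{\chi_pv}(\xi)|\le C(1+|\xi|)^\nu$ for some $\nu$, and we may
assume $q\ge\nu$. So \eqref{goal} extends to $|\xi|\le C\tau_p$ with a larger
constant. By (D) and Lemma \ref{lem:norm}, the distributions $\chi_{p+q}v$ are
then as required.

\subsection{Proof of Theorem \ref{thm:C}}

Assume (2), and apply it to multiplication by a zero-free $a\in\cE^{[\fM]}(\R)$
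and to $u=1/a$. This gives $1/a\in\cE^{[\fM]}(\R)$. Statement (3) implies
stability under composition, and hence the same conclusion. In both cases (C)
follows from Proposition \ref{prop:C}.

Now assume (C). By Theorem \ref{thm:A}, the class is stable under composition.
Below, constants do not depend on $p$, $\xi$, or $\eta$.

\subsubsection*{Elliptic regularity}
Let $P$ have order $d$ and principal symbol $P_d$, and let
$(x_0,\xi_0)\notin\WF_{[\fM]}Pu\cup\Char P$. Choose $K$, an open cone
$\Gamma\ni\xi_0$, and a bounded sequence $(f_p)$ in $\cE'$, equal to $Pu$ near
$K$, such that $b_p:=\sup_\Gamma|\eta|^p|\hat f_p(\eta)|$ is of class $[\fM]$.
We may assume that $P_d\ne0$ on $K\times V$, where $V\subseteq\Gamma$ is a conic
neighborhood of $\xi_0$ that is closed in $\R^n\setminus\{0\}$. Choose $\nu$ such
that $u$ has order at most $\nu$ near $K$ and
$|\hat f_p(\eta)|\le C(1+|\eta|)^\nu$. For $\xi\in V$,
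\[
 {}^tP\big(e^{-ix\xi}w/P_d\big)=e^{-ix\xi}(w-R_1w-\dots-R_dw),
\]
where $|\xi|^lR_l$ is a differential operator of order at most $l$ whose
coefficients are homogeneous of degree $0$ in $\xi$. These coefficients and
$|\xi|^d/P_d$ are of class $\cE^{[\fM]}$ in $(x,\xi)$ near the compact set
$K\times(V\cap S^{n-1})$. Take them, as functions of $x$, for $\mathcal R$. By
Lemma \ref{lem:norm} there is $B\ge1$ with
\[
 \|R_lw\|_{j-l}\le B(\tau/|\xi|)^l\|w\|_j\qquad(l\le j\le p).
\]
Let $\ep:=2B\tau/|\xi|\le1$. Put $w_0:=\chi_p$ and
$w_j:=\sum_{l=1}^{\min\{j,d\}}R_lw_{j-l}$. By induction,
$\|w_j\|_{p-j}\le\ep^j$. With $J:=p-d-\nu-n-1$ we obtain
\[
 \widehat{\chi_pu}(\xi)=\sum_{j=0}^J\langle f_p,e^{-ix\xi}v_j\rangle
 +\langle u,e^{-ix\xi}r\rangle,\qquad
 v_j:=\frac{w_j}{P_d},\quad r:=\sum_{j\le J<j+l}R_lw_j .
\]
Here $\|r\|_\nu\le C\ep^J$. Since $\tau\le|\xi|$, the last term is at most
$C|\xi|^\nu\ep^J\le C^p\tau^p|\xi|^{\nu-J}$.

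Next, $\|v_j\|_{p-j}\le C\ep^j$, whence
\[
 |\hat v_j(\zeta)|\le C\min\{1,\ep^j(\sqrt n\,\tau/|\zeta|)^{p-j}\}.
\]
We have
$\langle f_p,e^{-ix\xi}v_j\rangle=(2\pi)^{-n}\int\hat v_j(\zeta)\hat f_p(\xi-\zeta)\,d\zeta$.
Choose $0<\delta<1/2$ such that $\xi-\zeta\in\Gamma$ for $\xi\in V$ and
$|\zeta|\le\delta|\xi|$. The integral over $|\zeta|\le\delta|\xi|$ is at most
$C2^pb_p|\xi|^{n-p}$. Since $p-j>\nu+n$, the rest is at most
\[
 C\ep^j(\sqrt n\,\tau)^{p-j}(\delta|\xi|)^{\nu+n-p+j}
 \le C^p\tau^p|\xi|^{\nu+n-p}.
\]
Summing over $j$ gives \eqref{goal} for $v=u$, with $q=2\nu+d+n+1$. This proves
(2).

\subsubsection*{Pullbacks}
Let $\Phi$ take values in $\R^n$, and let
$(x_0,\xi_0)\notin\Phi^*\WF_{[\fM]}u$ with $\xi_0\ne0$. For $\eta$ in the fibre
of $\WF_{[\fM]}u$ over $\Phi(x_0)$, the vector $\Phi'(x_0)^T\eta$ is not a
non-negative multiple of $\xi_0$. By compactness there are $K$, a closed conic
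neighborhood $V$ of $\xi_0$, an open cone $W$ containing this fibre, and
$\delta>0$ such that $\gamma:=\Phi'(x)^T\eta-\xi$ satisfies
\begin{equation}\label{phase}
 |\gamma|\ge\delta(|\xi|+|\eta|)\quad
 \text{for }x\in K,\ \xi\in V,\text{ if }\eta\in W\text{ or }|\eta|\le\delta|\xi|.
\end{equation}
After shrinking $K$, we have a bounded sequence $u_p=\psi_pu$ in $\cE'$, equal
to $u$ near $\Phi(K)$, such that
$b_p:=\sup_{\eta\notin W}|\eta|^p|\hat u_p(\eta)|$ is of class $[\fM]$. Also
$|\hat u_p(\eta)|\le C(1+|\eta|)^\nu$. By the construction of the pullback in
\cite[Theorem 8.2.4]{Hormander},
\[
 \widehat{\chi_p\Phi^*u}(\xi)=(2\pi)^{-n}\!\int\hat u_p(\eta)H(\xi,\eta)\,d\eta,
 \qquad H(\xi,\eta):=\int\chi_p(x)e^{i(\Phi(x)\eta-x\xi)}\,dx .
\]
For $\mathcal R$ take the functions $(|\xi|+|\eta|)\gamma_j/|\gamma|^2$ of $x$,
with $(\xi,\eta)$ as in \eqref{phase}. By homogeneity, compactness, and
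stability under composition, their derivatives are bounded by one sequence of
class $[\fM]$. Integrate by parts $p$ times with
$-i|\gamma|^{-2}\gamma\cdot\nabla_x$. By Lemma \ref{lem:norm},
\[
 |H(\xi,\eta)|\le C\big(B\tau/(|\xi|+|\eta|)\big)^p
\]
in the region \eqref{phase}, for some constant $B$. For $p>\nu+n$ and
$|\xi|\ge1$ this region contributes at most $C^p\tau^p|\xi|^{\nu+n-p}$. On its
complement $|H|\le C$, $\eta\notin W$, and $|\eta|>\delta|\xi|$, so the
contribution is at most $C^pb_p|\xi|^{n-p}$. Thus \eqref{goal} holds for
$v=\Phi^*u$, and (3) is proved. \qed

\begin{remark}
The quasianalytic Holmgren theorem \cite[Theorem 7.10]{FNRS} is deduced there
from elliptic regularity and from \cite[Theorem 5.15]{FNRS}, which needs only
\eqref{zero}, (D), and quasianalyticity. By Theorem \ref{thm:C} it therefore
holds without the hypothesis of moderate growth.
\end{remark}

\end{document}
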